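\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\am}{a_{\min}}
\newcommand{\ep}{\varepsilon}

\title{Sharp exclusion criteria and extinction rates for parabolic-ODE competition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sedentary population that competes with any number of randomly dispersing, but otherwise identical, populations in a heterogeneous habitat. We show that it takes over the habitat if and only if the growth rate is non-positive somewhere and it is initially present at almost every point of positive growth. We also find exact rates of extinction. If the growth rate touches zero at a single non-degenerate interior minimum in dimension $N$, the dispersers decay like $(\ln t/t)^{2/(N+2)}$, with an explicit constant that depends on neither the diffusion rates nor the positive initial data. For one disperser, we prove that every solution converges and we classify the limits.
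\end{abstract}

\section{Introduction}

This paper deals with the long time behavior of the competition system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i=d_i\Delta u_i+u_i(a(x)-U-v) & x\in\Omega,\ t>0,\ 1\le i\le n,\\
\partial_tv=v(a(x)-U-v) & x\in\Ob,\ t>0,\\
\partial_\nu u_i=0 & x\in\partial\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x),\quad v(x,0)=v_0(x) & x\in\Ob,
\end{cases}
\end{equation}
where $U=u_1+\dots+u_n$, the $d_i$ are positive constants, and $\Omega\subset\mathbb R^N$ is a smooth bounded domain with outer normal $\nu$. The $u_i$ are the densities of $n\ge1$ dispersing populations and $v$ is the density of a sedentary one. Their common growth rate $a\in C^\alpha(\Ob)$, $0<\alpha<1$, is non-constant and positive somewhere. The initial data are continuous and non-negative, and $u_{i,0}\not\equiv0$. We write $\am=\min_{\Ob}a$ and $f_\pm=\max\{\pm f,0\}$.

Dockery et al.\ \cite{DHMP} proved that the slower of two dispersers excludes the faster one. They conjectured that the slowest also wins among three or more, where the comparison principle is lost. Cantrell and Lam \cite{CL} confirmed this for certain open sets of diffusion rates. System \eqref{sys} is the case in which the smallest rate is zero.

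For $n=1$, Lou and Salako \cite[Theorem 1.3]{LS} proved that $(u_1,v)\to(0,a_+)$ if $\am\le0$ and $v_0>0$ everywhere on $\{a>0\}$. For $\am>0$ they obtained one-sided bounds, and convergence for a special class of data. Their method is a monotone iteration, which is confined to two species and gives no rate. Winkler and Lou \cite{WL} also compared a sedentary population with one dispersing competitor. Ni, Shi and Wang \cite[Theorem 3.1]{NSW} obtained global stability results for two species, one of them immobile, under a strict weak competition condition that \eqref{sys} does not satisfy.

We need some notation. Let $\av f=|\Omega|^{-1}\int_\Omega f$ and $\|f\|_2=\av{f^2}^{1/2}$. For $d>0$ and $f\in L^\infty(\Omega)$, let
\[
\lambda(d,f)=\min\big\{\av{d|\nabla\psi|^2-f\psi^2}:\ \psi\in H^1(\Omega),\ \|\psi\|_2=1\big\}
\]
be the principal Neumann eigenvalue of $-d\Delta-f$. Put
\[
S=\{x\in\Ob: v_0(x)>0\},\qquad Z=\Ob\setminus S,\qquad q=a-a_+\one_S .
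\]
Let $\lambda_i=\lambda(d_i,q)$, with eigenfunction $\varphi_i>0$ normalized by $\|\varphi_i\|_2=1$. Our main result is the following.

\begin{tm}\label{T1}
Let $n\ge1$ and $d_1,\dots,d_n>0$ be arbitrary. The solution of \eqref{sys} satisfies
\begin{equation}\label{excl}
\lim_{t\to\infty}\|U(\cdot,t)\|_\infty=0\quad\text{and}\quad \lim_{t\to\infty}v(x,t)=a_+(x)\ \text{ for a.e. }x\in\Omega
\end{equation}
if and only if
\begin{equation}\label{cond}
\am\le0\quad\text{and}\quad |Z\cap\{a>0\}|=0 .
\end{equation}
In that case $v\to a_+$ at every point outside $Z\cap\{a>0\}$, and uniformly on $\Ob$ if this set is empty.
\end{tm}

Thus the exclusion theorem of \cite{LS} holds against any number of competitors, under a hypothesis that is also necessary. The next result gives the speed of exclusion. Let
\[
\mu(s)=\frac{|\{a\le s\}|}{|\Omega|},\qquad \rho(s)=\av{(s-a)_+}=\int_{-\infty}^s\mu(\tau)\,d\tau .
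\]

\begin{tm}\label{T2}
Suppose that $v_0>0$ on $\Ob$. The following hold as $t\to\infty$, uniformly in $x\in\Ob$.
\begin{itemize}
\item[\rm(i)] If $\am<0$, then $\lambda_i=\lambda(d_i,-a_-)>0$, and there are constants $L_i>0$ such that
\[
u_i(x,t)\sim L_i\,\varphi_i(x)\exp\Big(-\lambda_it+\av{\varphi_i^2\ln(|a|+1/t)}\Big).
\]
\item[\rm(ii)] If $\am=0$ and there is $\gamma>0$ with $\lim_{s\to0^+}\mu(cs)/\mu(s)=c^\gamma$ for all $c>0$, then
\[
U(x,t)\sim\frac{\gamma}{\gamma+1}\,\sigma(t),\qquad\text{where}\quad \rho(\sigma(t))=\frac{\ln t}{(\gamma+1)t}.
\]
In particular, if $\mu(s)\sim\kappa s^\gamma$ as $s\to0^+$, then $U\sim\frac{\gamma}{\gamma+1}\big(\frac{\ln t}{\kappa t}\big)^{1/(\gamma+1)}$.
\item[\rm(iii)] If $\am=0$, $\mu(0)>0$ and $\ln a\in L^1(\{a>0\})$, then $U(x,t)\sim 1/(\mu(0)t)$.
\end{itemize}
Moreover, whenever $\am=0$, each ratio $u_i/U$ tends to a positive constant.
\end{tm}

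For example, let $a\ge0$ be of class $C^2$ and vanish only at one interior point, where its Hessian is positive definite. Then $\mu(s)\sim\kappa s^{N/2}$, so $U\sim\frac N{N+2}\big(\frac{\ln t}{\kappa t}\big)^{2/(N+2)}$. In biological terms, a true sink removes the dispersers exponentially fast, each at its own rate. If the growth rate only touches zero, they disappear slowly and together, and the slowest of them does not displace the others.

For the two-species system of \cite{LS} we can remove every restriction on $a_{\min}$ and $v_0$.

\begin{tm}\label{T3}
Let $n=1$, $u=u_1$ and $d=d_1$. Then $u(\cdot,t)$ converges uniformly to a function $u_\infty$, and $v\to\one_S(a-u_\infty)_+$ at every point of $\Ob$. Moreover:
\begin{itemize}
\item[\rm(i)] If $\lambda(d,q)<0$, then $u_\infty$ is the unique positive solution of
\begin{equation}\label{ss}
d\Delta\theta+\theta\big(a-\theta-\one_S(a-\theta)_+\big)=0\ \text{ in }\Omega,\qquad\partial_\nu\theta=0\ \text{ on }\partial\Omega .
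\end{equation}
\item[\rm(ii)] If $\lambda(d,q)\ge0$ and $\am\le0$, then $u_\infty=0$.
\item[\rm(iii)] If $\lambda(d,q)\ge0$ and $\am>0$, then $u_\infty$ is a constant in $(0,\am]$. It equals $\am$ if $\ln v_0\notin L^1(\Omega)$.
\end{itemize}
\end{tm}

Theorem \ref{T4} below shows in addition that, for every $n$, all the populations converge and coexist if $\am>0$ and $\ln v_0\in L^1(\Omega)$.

Our starting point is the functional $\int(U+v-a_+\ln v)$. Functionals of this type are classical \cite{Goh}. They appear in the study of ideal free dispersal \cite{CCL}, in \cite{NSW} for an immobile species, and in \cite{SX} for many species on a homogeneous line. Here the functional may be infinite, and it gives information only on time averages. The main work is to turn this into convergence, and then into rates, when $\am=0$ and no comparison principle is available. From \cite{LS} we borrow the computation of $\frac d{dt}\int\ln(v/u)$ and, in Section 6, the monotone iteration.

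\section{Preliminaries}

Solutions are understood as in \cite[Definition 1.1]{LS}: they solve \eqref{sys} as an evolution equation in $C(\Ob)^{n+1}$, and $u_i(t)\in W^{2,p}(\Omega)$ for all $t>0$ and $p<\infty$. Local existence and uniqueness follow from analytic semigroup theory. Scalar comparison shows that each component lies between $0$ and the larger of $\|a\|_\infty$ and its initial maximum, and that $u_i>0$ on $\Ob$ for $t>0$. Hence the solution is global and bounded. By parabolic $L^p$ estimates, $u_i$ is uniformly H\"older continuous on $\Ob\times[1,\infty)$.

We use freely that $\lambda(d,f)$ is simple, with an eigenfunction in $W^{2,p}(\Omega)$ that is positive on $\Ob$. It is strictly decreasing in $f$, and continuous along uniformly bounded sequences $f_j$ that converge in $L^2$.

Throughout the paper,
\[
b=a_+\one_S,\quad w=U+v,\quad h=a-w,\quad k=b-w=h-q,\quad m(t)=\av{U(t)},
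\]
and $H\ge1$ is a common bound for $|a|$, $w$, $|h|$ and $|k|$. Constants $C$ may depend on the solution but not on time. Since $\av w'=\av{wh}$, we have
\begin{equation}\label{energy}
\int_s^t\|h\|_2^2=\int_s^t\av{ah}+\av{h(t)}-\av{h(s)} .
\end{equation}
On $Z$ we have $v\equiv0$. On $S$ the function $y=1/v$ solves $y_t=(U-a)y+1$, and
\begin{equation}\label{y}
\int_s^th=\ln\frac{v(t)}{v(s)},\qquad y(t)=\frac1{v_0}e^{\int_0^t(U-a)}+\int_0^te^{\int_s^t(U-a)}\,ds .
\end{equation}

\begin{lem}\label{ode}
\begin{itemize}
\item[\rm(i)] $v\le a_++1/t$ for $t>0$.
\item[\rm(ii)] If $U\le M$ on $\Ob\times[s,t]$, then $\min\{v(s),a-M\}\le v(t)\le\max\{v(s),a_+\}$. Consequently $|v(t)-b|\le\max\{|v(s)-b|,M\}$.
\item[\rm(iii)] At each point of $S$, as $t\to\infty$,
\[
(a-\limsup U)_+\le\liminf v\le\limsup v\le(a-\liminf U)_+ .
\]
\end{itemize}
\end{lem}

\begin{proof}
The function $a_++1/t$ is a supersolution of $V'=V(a-V)$, which gives (i). For (ii), note that $v_t\le0$ when $v\ge a_+$, and $v_t\ge0$ when $v\le a-M$. Part (iii) follows by comparison with autonomous logistic equations.
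\end{proof}

Next we separate the size of $u_i$ from its shape. Write
\[
u_i=p_i(t)(\varphi_i+r_i),\qquad p_i=\av{u_i\varphi_i},\qquad \av{r_i\varphi_i}=0 .
\]

\begin{lem}\label{lin}
The set $\{r_i(t):t\ge1\}$ is precompact in $C(\Ob)$. There are $g_0,C>0$ such that, for $t\ge s\ge1$,
\begin{gather}
\max_{\Ob}u_i(t)\le C\min_{\Ob}u_i(t),\label{harnack}\\
(\ln p_i)'=-\lambda_i+\av{k\varphi_i^2}+\av{k\varphi_ir_i},\label{p}\\
(\|r_i\|_2^2)'\le-g_0\|r_i\|_2^2+C\|k\|_2^2,\label{r}\\
\int_s^t\big(\|r_i\|_2^2+|\av{k\varphi_ir_i}|\big)\le C\Big(\|r_i(s)\|_2^2+\int_s^t\|k\|_2^2\Big).\label{rint}
\end{gather}
\end{lem}

\begin{proof}
Since $|h|\le H$, we have $e^{-H}e^{d_i\Delta}u_i(t-1)\le u_i(t)\le e^He^{d_i\Delta}u_i(t-1)$. At a fixed positive time the Neumann heat kernel lies between two positive constants, so \eqref{harnack} follows.

Testing the equation with $\varphi_i$ gives $p_i'=-\lambda_ip_i+\av{ku_i\varphi_i}$. This proves \eqref{p}, and also $|p_i'|\le Cp_i$. Together with \eqref{harnack}, it shows that $u_i/p_i(t)$ is bounded on $\Ob\times[t-1,t]$, uniformly in $t\ge2$. Parabolic estimates then bound $u_i(t)/p_i(t)$ in $C^1(\Ob)$, which gives the precompactness.

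With $\ell=\av{k\varphi_i(\varphi_i+r_i)}$ we have
\[
\partial_tr_i=(d_i\Delta+q+\lambda_i)r_i+(k-\ell)(\varphi_i+r_i).
\]
The last term has $L^2$ norm at most $C\|k\|_2$. Multiply by $r_i$, and use the spectral gap on the orthogonal complement of $\varphi_i$ and Young's inequality. This gives \eqref{r}. Finally \eqref{rint} follows by integration, since $|\av{k\varphi_ir_i}|\le C(\|k\|_2^2+\|r_i\|_2^2)$.
\end{proof}

By the precompactness, $\|r_i\|_2\to0$ along a sequence of times $t\ge1$ implies $\|r_i\|_\infty\to0$ along that sequence.

\begin{lem}\label{ent}
Let $\delta\ge0$. Let $\Phi\in W^{2,p}(\Omega)$, $p>\max\{N,2\}$, be positive on $\Ob$, with $\partial_\nu\Phi=0$ and $d_i\Delta\Phi+q\Phi\le-\delta\Phi$ a.e.\ for all $i$. Then
\[
\int_0^t\big(\|k\|_2^2+\delta m\big)=o(t)\quad\text{as }t\to\infty .
\]
If $\ln v_0\in L^1(\Omega)$, the integral is bounded.
\end{lem}

\begin{proof}
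We have $bq=0$ and $qv\le0$. Hence $wh=qw+(b-k)k\le qU+bh-k^2$, and
\[
\av{\Phi w}'\le-\delta\av{\Phi U}-\av{\Phi k^2}+\av{\Phi bh}.
\]
The function $b\ge0$ vanishes on $Z$, and on $S$ we have $\int_0^th\le\min\{Ht,\ln(H/v_0)\}$ by \eqref{y}. Therefore
\[
\int_0^t\big(\|k\|_2^2+\delta m\big)\le C+C\int_S\min\{Ht,\ln(H/v_0)\}\,dx .
\]
Both claims follow, the first by dominated convergence.
\end{proof}

\begin{coro}\label{asym}
Suppose that $\ln v_0\in L^1(\Omega)$. Then $\int_0^\infty\|k\|_2^2<\infty$ and $\|k(t)\|_2\to0$. There are constants $L_i'>0$ such that, uniformly on $\Ob$,
\begin{equation}\label{form}
u_i\sim L_i'\,\varphi_i\exp\Big(-\lambda_it+\int_0^t\av{k\varphi_i^2}\Big).
\end{equation}
If also $\am\ge0$, then each $u_i/U$ tends uniformly to a positive constant, and
\begin{equation}\label{key}
U/m\to1\ \text{ uniformly},\qquad \ln m(t)-\av{\ln v(t)}\ \text{ has a finite limit}.
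\end{equation}
\end{coro}

\begin{proof}
Here $q=-a_-\le0$ a.e., so Lemma \ref{ent} applies with $\Phi=1$ and $\delta=0$. The function $\|k\|_2^2$ is thus integrable, and it is uniformly continuous, so it tends to $0$. By \eqref{r}, $r_i\to0$ uniformly. Now \eqref{p} and \eqref{rint} give \eqref{form}. If $\am\ge0$, then $\lambda_i=0$, $\varphi_i=1$ and $k=h$ a.e., so the exponent in \eqref{form} equals $\av{\ln v(t)}-\av{\ln v_0}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with a criterion that covers the case $\am<0$. It also allows $v_0$ to vanish on small subsets of $\{a>0\}$ of positive measure. Let $d_*=\min_id_i$ and $d^*=\max_id_i$.

\begin{prop}\label{strict}
If $\delta_0:=\lambda(1,q_+/d_*-q_-/d^*)>0$, then $\|U(t)\|_\infty\to0$ exponentially.
\end{prop}

\begin{proof}
Let $\Phi>0$ be the eigenfunction for $\delta_0$, and let $\delta=d_*\delta_0$. Then
\[
d_i\Delta\Phi+q\Phi=\Big(-d_i\delta_0+\big(1-\tfrac{d_i}{d_*}\big)q_+-\big(1-\tfrac{d_i}{d^*}\big)q_-\Big)\Phi\le-\delta\Phi .
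\]
Testing with $\varphi_i$ gives $\lambda_i\ge\delta$. By Lemma \ref{ent} and \eqref{harnack}, there are $t_j\to\infty$ with $\|k(t_j)\|_2+\|U(t_j)\|_\infty\to0$. The bounded functions $e_j=|v(t_j)-b|$ then tend to $0$ in $L^2$. So $\lambda(d_i,q+e_j)\ge3\delta/4$ for all $i$ when $j$ is large.

As long as $U\le\delta/4$ on $\Ob\times[t_j,t]$, Lemma \ref{ode}(ii) gives $h\le q+e_j+\delta/4$ there. Hence $(\|u_i\|_2^2)'\le-\delta\|u_i\|_2^2$, and by \eqref{harnack},
\[
\|U(t)\|_\infty\le Ce^{-\delta(t-t_j)/2}\|U(t_j)\|_\infty
\]
with $C$ independent of $j$. For large $j$ the right side is less than $\delta/4$. The estimate therefore holds for all $t\ge t_j$.
\end{proof}

When $\am=0$ there is no linear decay. The only restoring effect comes from the set where $a<U$, which may be very small.

\begin{prop}\label{crit}
If $\am=0$ and $|Z\cap\{a>0\}|=0$, then $\|U(t)\|_\infty\to0$.
\end{prop}

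\begin{proof}
Here $q=0$, $b=a$ and $k=h$ a.e. Thus $\lambda_i=0$, $\varphi_i=1$, $m=\sum_ip_i$ and $|U/m-1|\le\max_i\|r_i\|_\infty$.

\emph{Step 1: good times.} By Lemma \ref{ent} with $\Phi=1$ and by \eqref{rint}, $\|h\|_2+\sum_i\|r_i\|_2\to0$ along some sequence of times tending to infinity. Since $U-a\le|h|$, along this sequence
\[
\rho(m)\le\|m-U\|_2+\|h\|_2\to0 .
\]
The function $\rho$ is positive and increasing on $(0,\infty)$, so $m\to0$ along the sequence. By \eqref{harnack} and $v-a=-h-U$, we get
\begin{equation}\label{good}
\liminf_{t\to\infty}\Big(\|U\|_\infty+\|v-a\|_2+\sum_i\|r_i\|_2\Big)=0 .
\end{equation}

\emph{Step 2: good levels.} H\"older continuity near a zero of $a$ gives $\rho(s)\ge\frac s2\mu(\frac s2)\ge cs^{1+N/\alpha}$ for small $s>0$. Let $P=2+N/\alpha$. If $s\mu(s)>P\rho(s)$ for all small $s$, then integrating $(\ln\rho)'\ge P/s$ gives $\rho(s)\le Cs^P$, which is impossible. So there are $s_j\to0^+$ with
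\begin{equation}\label{level}
s_j\mu(s_j)\le P\rho(s_j).
\end{equation}
Fix $\vartheta\in(0,1)$ with $4P(1-\vartheta^3)\le1$. By \eqref{good} and Chebyshev's inequality, we can choose $t_j\ge1$ such that
\[
\|U(t_j)\|_\infty<\vartheta^2s_j,\qquad \|v(t_j)-a\|_2+\sum_i\|r_i(t_j)\|_2\le s_j,\qquad \av{\one_{B_j}}\le\rho(s_j)/j,
\]
where $B_j=\{|v(t_j)-a|>\vartheta s_j\}$.

\emph{Step 3: an upward crossing.} Suppose that $\|U\|_\infty\not\to0$. For large $j$ there is then a first time $T_j>t_j$ with $\|U(T_j)\|_\infty=\vartheta s_j$. Let $\tau_j\in(t_j,T_j)$ be the last time before $T_j$ with $\|U(\tau_j)\|_\infty=\vartheta^2s_j$.

On $[t_j,T_j]$, Lemma \ref{ode}(ii) gives $\|h\|_2\le3s_j$, and then \eqref{r} gives $\|r_i\|_2\le Cs_j$. Hence $U/m\to1$ uniformly on $\Ob\times[t_j,T_j]$ as $j\to\infty$. It follows that $m(T_j)/m(\tau_j)\to1/\vartheta$ and that, for large $j$,
\begin{equation}\label{low}
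U\ge\vartheta^3s_j\quad\text{on }\Ob\times[\tau_j,T_j].
\end{equation}
The ratio $m(T_j)/m(\tau_j)$ is at most $\max_ip_i(T_j)/p_i(\tau_j)$. So \eqref{p}, \eqref{rint} and \eqref{energy} give, with $C_0>0$ independent of $j$,
\begin{equation}\label{cross}
\ln\frac1\vartheta\le\int_{\tau_j}^{T_j}\big(\av h+C_0\|h\|_2^2\big)+o(1)=\int_{\tau_j}^{T_j}\av{(1+C_0a)h}+o(1).
\end{equation}

\emph{Step 4: the crossing is impossible.} We split $\Omega$ into three parts and take $j$ large.

On $\{a\le s_j\}$ we have $1\le1+C_0a\le2$, and $h\le-(s_j-a)+(1-\vartheta^3)s_j$ by \eqref{low}. By \eqref{level}, the contribution of this set to $\av{(1+C_0a)h}$ is at most
\[
-\rho(s_j)+2(1-\vartheta^3)s_j\mu(s_j)\le-\tfrac12\rho(s_j).
\]
The set $B_j\cap\{a>s_j\}$ contributes at most $C\rho(s_j)/j$. So the sum of these two contributions is negative at every time in $[\tau_j,T_j]$.

On $\{a>s_j\}\setminus B_j$, which lies in $S$, Lemma \ref{ode}(ii) gives $|v-a|\le\vartheta s_j$ throughout $[t_j,T_j]$. Hence
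\[
\int_{\tau_j}^{T_j}h=\ln\frac{v(T_j)}{v(\tau_j)}\le\ln\frac{a+\vartheta s_j}{a-\vartheta s_j}.
\]
The right side is at most $\ln\frac{1+\vartheta}{1-\vartheta}$ on this set, and it tends to $0$ at each point where $a>0$. By dominated convergence, this set contributes at most $o(1)$ to \eqref{cross}.

We conclude that $\ln(1/\vartheta)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{cond}. Then $q=-a_-$ a.e. So $\|U\|_\infty\to0$, by Proposition \ref{strict} if $\am<0$ and by Proposition \ref{crit} if $\am=0$. Lemma \ref{ode}(iii) gives $v\to b$ everywhere, and $b=a_+$ outside $Z\cap\{a>0\}$.

Suppose that this set is empty. Given $\ep>0$, choose $T$ with $U\le\ep$ for $t\ge T$. On the compact set $\{a\ge2\ep\}$ the function $y(T)$ is bounded, and
\[
y(t)\le y(T)e^{-\ep(t-T)}+\frac1{a-\ep}.
\]
Hence $v\ge a_+-2\ep$ on all of $\Ob$ for large $t$. With Lemma \ref{ode}(i), this proves uniform convergence.

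Conversely, assume \eqref{excl}. Since $v\equiv0$ on $Z$, we have $|Z\cap\{a>0\}|=0$. Suppose that $\am>0$, so that $|Z|=0$. Take $T\ge1$ with $U\le\am/2$ for $t\ge T$. Lemma \ref{ode}(ii) gives $v(t)/v(T)\ge\am/(2H)$ on $S$, so $\int_T^t\av h$ is bounded below. On the other hand,
\begin{equation}\label{log}
\av{\ln u_1}'=d_1\av{|\nabla\ln u_1|^2}+\av h\ge\av h .
\end{equation}
Thus $\av{\ln u_1}$ is bounded below for $t\ge T$, which contradicts $\|U\|_\infty\to0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $v_0>0$ on $\Ob$ and $\am\le0$, so Theorem \ref{T1} and Corollary \ref{asym} apply. The corollary already contains the last assertion of Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Let $Q=(|a|+1/t)e^{-a_-t}y$. Since $k=h+a_-$, we have
\[
\int_0^tk=\ln(|a|+1/t)-\ln(v_0Q).
\]
By \eqref{form}, it suffices to show that $Q$ converges pointwise and that $1\le Q\le C$ for $t\ge1$. By \eqref{y},
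\[
e^{-a_-t}y=\frac1{v_0}e^{\int_0^tU-a_+t}+\int_0^te^{\int_s^tU}e^{-a_+(t-s)-a_-s}\,ds .
\]
Proposition \ref{strict} gives $\int_0^\infty\|U\|_\infty<\infty$. With $\xi=|a|t$,
\[
(|a|+1/t)\int_0^te^{-a_+(t-s)-a_-s}\,ds=(1-e^{-\xi})(1+1/\xi)\in[1,2],
\]
where the value at $\xi=0$ is $1$. This proves the bounds on $Q$. Where $a>0$, we have $y\to1/a$, so $Q\to1$. Where $a=0$, we have $y\le Ct$ and $y_t=Uy+1\to1$, so again $Q\to1$. Where $a<0$, the function $e^{-a_-t}y$ is bounded and non-decreasing, so $Q$ converges.
\end{proof}

We now assume the hypotheses of (ii) and put $\beta=\gamma/(\gamma+1)$. For small $s$ we have $\mu(s/2)\le2^{-\gamma/2}\mu(s)$, so $\mu(s)=O(s^{\gamma/2})$. Hence $a>0$ a.e.\ and $\ln a\in L^1(\Omega)$. Dominated convergence in $\rho(s)=s\int_0^1\mu(cs)\,dc$ gives, for fixed $c>0$ and $s\to0^+$,
\begin{equation}\label{rv}
\rho(cs)\sim\frac{c^{\gamma+1}}{\gamma+1}\,s\mu(s),\qquad
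\av{a\one_{\{a\le cs\}}}=cs\mu(cs)-\rho(cs)\sim\beta c^{\gamma+1}s\mu(s).
\end{equation}
For $K\ge1$ define the running average
\[
A_K(t)=\frac1t\Big(K+\int_0^tm\Big),\qquad\text{so that}\quad tA_K'=m-A_K .
\]
We call $t>0$ \emph{admissible for $K$} if $m\le A_K$ on $(0,t]$. Then $A_K$ is non-increasing on $(0,t]$. The next lemma shows that $v$ is depleted essentially on the set $\{a<A_K\}$.

\begin{lem}\label{front}
Let $0<\eta<1/4$. There is $C_\eta$, independent of $K$ and $t$, such that for $t$ admissible for $K$ and $A=A_K(t)$,
\begin{gather}
\ln y\ge t\big((1-\eta)A-a\big)_+-C_\eta-K,\label{ylow}\\
|\ln(ay)|\le C_\eta\quad\text{where }a\ge(1+2\eta)A,\label{ymid}\\
t\rho((1-\eta)A)-C_\eta-K\le\ln\frac1{m(t)}\le t\rho((1+2\eta)A)+C_\eta.\label{mA}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{key}, for all $0\le s\le t$,
\begin{equation}\label{Um}
(1-\eta)\int_s^tm-C_\eta\le\int_s^tU\le(1+\eta)\int_s^tm+C_\eta .
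\end{equation}
The first term of the formula for $y$ in \eqref{y}, together with $y\ge1/H$, gives \eqref{ylow}.

By admissibility, $\int_s^tm=tA-sA_K(s)\le(t-s)A$. Let $E=((1+2\eta)A-a)_+$. Checking the cases $E=0$ and $E>0$ separately, we find $(1+\eta)A-a\le E-\eta a/2$. So \eqref{y} gives $y\le C_\eta e^{tE}(1+2/(\eta a))$, that is,
\begin{equation}\label{yup}
\ln(ay)\le tE+C_\eta\quad\text{where }a>0 .
\end{equation}
Where $a\ge A$, we also have $v\le a+1/t\le a+A\le2a$. This proves \eqref{ymid}. To obtain \eqref{mA}, integrate \eqref{ylow} and \eqref{yup} over $\Omega$, and use \eqref{key} and $\ln a\in L^1(\Omega)$.
\end{proof}

Inequality \eqref{mA} will determine the time average of $m$. To recover $m$ itself, we show that $m/A_K$ obeys a logistic law on a time scale much shorter than $t$.

\begin{lem}\label{window}
Let $t_j\to\infty$ be admissible for $K_j\ge1$, and suppose that $\ep_j:=A_{K_j}(t_j)\to0$. Put
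\[
\omega_j=\ep_j\mu(\ep_j),\qquad z_j(\tau)=m(t_j+\tau/\omega_j)/\ep_j .
\]
Then $t_j\omega_j\to\infty$. For each $R>0$ we have $z_j\le2$ on $[-R,0]$ for large $j$, and
\begin{equation}\label{logistic}
\ln\frac{z_j(\tau_2)}{z_j(\tau_1)}\le\int_{\tau_1}^{\tau_2}(\beta-z_j)\,d\tau+o(1)
\end{equation}
uniformly for $-R\le\tau_1\le\tau_2\le0$. If $K_j$ does not depend on $j$, then \eqref{logistic} holds with equality.
\end{lem}

\begin{proof}
By \eqref{mA} and \eqref{rv},
\begin{equation}\label{scale}
\ln(1/\ep_j)\le\ln(1/m(t_j))\le C(1+t_j\omega_j).
\end{equation}
So $t_j\omega_j\to\infty$. On $I_j=[t_j-R/\omega_j,t_j]$ we therefore have $t/t_j\to1$ and
\[
\ep_j\le A_{K_j}(t)\le t_j\ep_j/t=(1+o(1))\ep_j .
\]
In particular $z_j\le2$.

Fix $\eta\in(0,1/4)$ and let $D_j=\{a\le(1+3\eta)\ep_j\}$. For large $j$ and $t\in I_j$, \eqref{ymid} holds outside $D_j$. Also $ay\to1$ a.e.\ as $t\to\infty$. By dominated convergence,
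\[
\sup_{t\in I_j}\av{\one_{\Omega\setminus D_j}|\ln(ay(t))|}\to0 .
\]
Hence \eqref{key} and \eqref{y} give, uniformly for $s\le t$ in $I_j$,
\begin{equation}\label{inc}
\ln\frac{m(t)}{m(s)}=\int_s^t\av{\one_{D_j}(a-U-v)}+o(1).
\end{equation}
By \eqref{key} and \eqref{rv}, on $I_j$,
\[
\av{\one_{D_j}(a-U)}=\omega_j\big(\beta-m/\ep_j+O(\eta)+o(1)\big),
\]
where the constant in $O(\eta)$ depends only on $\gamma$. Since $v\ge0$, we obtain \eqref{logistic} with an additional error $O(R\eta)$. As $\eta$ is arbitrary, \eqref{logistic} follows.

Now let $K_j=K$ be fixed. For equality it suffices, by \eqref{inc}, to show that $\av{\one_{D_j}v}\le(O(\eta)+o(1))\omega_j$ on $I_j$. Where $a\le(1-2\eta)\ep_j$, \eqref{ylow} gives $v\le e^{C_\eta+K}e^{-\eta t\ep_j}$. This is $o(\ep_j)$, because \eqref{scale} and $\mu(\ep_j)\to0$ give $\ln(1/\ep_j)=o(t_j\ep_j)$. The rest of $D_j$ has relative measure $(O(\eta)+o(1))\mu(\ep_j)$, and there $v\le a+1/t\le4\ep_j$.
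\end{proof}

\begin{lem}\label{ratio}
There is $K\ge1$ for which every $t>0$ is admissible, and $m(t)/A_K(t)\to\beta$.
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that $\limsup z_j(0)\le\beta$ in the setting of Lemma \ref{window}. Otherwise $z_j(0)\ge\beta+2\delta$ along a subsequence, for some $\delta>0$. Take $R>\delta^{-1}\ln(2/\beta)$. If $z_j$ takes the value $\beta+\delta$ in $[-R,0]$, apply \eqref{logistic} between the last such point and $0$. This gives $\ln\frac{\beta+2\delta}{\beta+\delta}\le o(1)$, which fails for large $j$. So $z_j>\beta+\delta$ on $[-R,0]$. Then \eqref{logistic} gives $\ln(\beta/2)\le-\delta R+o(1)$, contrary to the choice of $R$.

\emph{Step 2.} Suppose that no $K$ makes all times admissible. For $K_j=j$, let $t_j$ be the first time at which $m=A_{K_j}$. Then $t_j$ is admissible and $j/t_j\le m(t_j)\le H$. So $t_j\to\infty$ and $\ep_j=m(t_j)\to0$. But $z_j(0)=1>\beta$, contrary to Step 1.

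Fix, then, a $K$ for which all times are admissible, and write $A=A_K$ and $z=m/A$. Since $m\to0$, also $A\to0$. Step 1 now gives $\limsup z\le\beta$.

\emph{Step 3.} Fix $\delta\in(0,\beta/2)$. Let $R=1/\delta$ and $t'=t-R/(A(t)\mu(A(t)))$. We claim that there is $T>0$ such that
\begin{equation}\label{back}
t\ge T,\quad z(t)\le\beta-2\delta\qquad\Longrightarrow\qquad t'\ge t/2,\quad z(t')\le z(t)/2 .
\end{equation}
Take any $t_j\to\infty$ with $z(t_j)\le\beta-2\delta$. By Lemma \ref{window}, $t_j'/t_j\to1$ and \eqref{logistic} is an equality. If $z_j$ took the value $\beta-\delta$ in $[-R,0]$, the last such point would give $\ln\frac{\beta-2\delta}{\beta-\delta}\ge o(1)$. So for large $j$ we have $z_j<\beta-\delta$ on $[-R,0]$, and $\ln(z_j(0)/z_j(-R))\ge1+o(1)$. Thus $z(t_j')\le z_j(-R)\le z(t_j)/2$ for large $j$. This proves \eqref{back}.

Let $t\ge T$ satisfy $z(t)\le\beta-2\delta$. Iterate the map $t\mapsto t'$ as long as the current time is at least $T$. After $l$ steps the time lies in $[T/2,t]$, it is at least $2^{-l}t$, and $z\le2^{-l}$ there. Since $z$ has a positive minimum on $[T/2,t]$, the iteration stops. It stops at a point of $[T/2,T)$, with $2^{-l}<T/t$. Hence $0<\min_{[T/2,T]}z\le T/t$, which bounds $t$. Therefore $\liminf z\ge\beta-2\delta$, and $\delta$ is arbitrary.
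\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $A=A_K$ be as in Lemma \ref{ratio}. Then $t(\ln A)'=m/A-1\to-1/(\gamma+1)$, so
\[
\ln(1/m)\sim\ln(1/A)\sim\frac{\ln t}{\gamma+1}.
\]
Let $t\to\infty$ and then $\eta\to0$ in \eqref{mA}, using \eqref{rv}. We get $t\rho(A)\sim\ln t/(\gamma+1)$, that is, $\rho(A)\sim\rho(\sigma)$. Since $\rho$ is convex and $\rho(0)=0$, we have $\rho(cs)\ge c\rho(s)$ for $c\ge1$. Hence $A\sim\sigma$, and $U\sim m\sim\beta\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $\Omega_0=\{a=0\}$ and $\mu_0=\mu(0)\in(0,1)$. We first show that $\av{\one_{\{a>0\}}\ln y}$ converges.

Since $v\le1/t$ on $\Omega_0$, \eqref{key} gives $U\le Ct^{-\mu_0}$. Hence $\int_s^tU\le C(t-s)t^{-\mu_0}$. Next let $M(t)=\int_0^tm$. Inequality \eqref{Um} uses only \eqref{key}, and with \eqref{y} it gives $\ln y\ge M/2-C$ on $\Omega_0$. By \eqref{key}, $M'\le Ce^{-\mu_0M/2}$. So for $t\ge2$ we have $M\le C\ln t$, and then $\ln y\le C\ln t$ on $\Ob$ by \eqref{y}.

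Let $t$ be large. Where $a\ge t^{-\mu_0/2}$, we have $\int_s^t(U-a)\le-(t-s)a/2$, so $y\le C/a$. Where $0<a<t^{-\mu_0/2}$, we have $\ln y\le C\ln t\le C\ln(1/a)$. Thus $|\ln y|\le C(1+|\ln a|)$ on $\{a>0\}$. Since $y\to1/a$ there, dominated convergence applies.

By \eqref{key}, there is now $c>0$ such that $X=c\exp\av{\one_{\Omega_0}\ln y}$ satisfies $UX\to1$ uniformly. On $\Omega_0$ we have $(\ln y)_t=U+v$, so
\[
X'=\mu_0+o(1)+X\av{\one_{\Omega_0}v}.
\]
Hence $\liminf X/t\ge\mu_0$. Let $\Lambda=\limsup X/t$. If $\zeta\in[0,1]$ and $\limsup_{t\to\infty}\sup_{\Omega_0}tv\le\zeta$, then $X'\le\mu_0+o(1)+(\mu_0\zeta+o(1))X/t$, and integration gives
\begin{equation}\label{Lam}
\Lambda\le\mu_0/(1-\mu_0\zeta).
\end{equation}
The choice $\zeta=1$ shows that $\Lambda<\infty$. For any $0<\ell<\min\{1,1/\Lambda\}$ we then have $y_t\ge\ell y/t+1$ on $\Omega_0$ for large $t$. So $\liminf\inf_{\Omega_0}y/t\ge1/(1-\ell)$. We may therefore take $\zeta=(1-1/\Lambda)_+$, and \eqref{Lam} becomes $\Lambda\le\mu_0\max\{1,\Lambda\}$. Since $\mu_0<1$, this forces $\Lambda\le\mu_0$. Thus $X\sim\mu_0t$.
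\end{proof}

\section{Dynamics of \eqref{sys} when $\am>0$}

Without sinks, \eqref{sys} has a continuum of steady states $(c_1,\dots,c_n,a-\sum_ic_i)$. The following result shows that a solution selects one of them and loses no species.

\begin{tm}\label{T4}
Let $n\ge1$, $\am>0$ and $\ln v_0\in L^1(\Omega)$. There are constants $c_i>0$, with $c=\sum_ic_i\le\am$, such that $u_i\to c_i$ uniformly and $v\to a-c$ at every point of $S$.
\end{tm}

\begin{proof}
By Corollary \ref{asym} and Lemma \ref{ode}(iii), it suffices to show that $m$ has a limit in $(0,\am]$.

The corollary gives $\|v-(a-m)\|_2\to0$. Since $v\ge0$, it follows that $\limsup m\le\am$. By \eqref{energy} and \eqref{y}, $\av{a\ln v}$ has a finite limit. Since $a\ge\am>0$ and $v\le H$, the quantity $\av{|\ln v|}$ is bounded. So $\liminf m>0$ by \eqref{key}. With $g=a-\am$, the function
\[
J(t)=\av{g\ln v}+\am\ln m=\av{a\ln v}+\am\big(\ln m-\av{\ln v}\big)
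\]
has a finite limit $J_\infty$.

For $0<c\le\am$ put $\Psi(c)=\av{g\ln(a-c)}+\am\ln c$, where the integrand is $0$ on $\{g=0\}$. The integrand is bounded uniformly in $c$, because $g\le a-c\le H$. So $\Psi$ is continuous. It is strictly increasing, since
\[
\Psi'(c)=\frac{\am}c-\Big\langle\frac g{a-c}\Big\rangle>0\qquad\text{for }0<c<\am .
\]
Suppose that $t_j\to\infty$ and $m(t_j)\to c$. Along a subsequence, $v(t_j)\to a-c$ a.e. Given $\delta>0$, choose $T$ with $U\le\am+\delta/2$ for $t\ge T$. On $\{g\ge\delta\}$, Lemma \ref{ode}(ii) gives $\min\{v(T),\delta/2\}\le v(t)\le H$. Since $\ln v(T)\in L^1(\Omega)$, dominated convergence applies to $g\ln v(t_j)$ on this set. The set $\{g<\delta\}$ contributes at most $\delta\av{|\ln v|}\le C\delta$ in absolute value. Letting $\delta\to0$, we get $\Psi(c)=J_\infty$. Hence $m$ has only one limit point.
\end{proof}

\section{Proof of Theorem \ref{T3}}

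We recall the standard facts on the logistic equation $\theta_t=d\Delta\theta+\theta(f-\theta)$ with Neumann conditions; see \cite[Chapter 3]{CC}. Their proof by sub- and supersolutions needs only $f\in L^\infty(\Omega)$. A positive steady state exists if and only if $\lambda(d,f)<0$, and it is then unique. Let $\Theta[f]$ be this steady state, or $0$ if there is none. Then $\Theta[f]\le\|f_+\|_\infty$, the map $\Theta$ is non-decreasing, and every positive solution converges uniformly to $\Theta[f]$.

If $f_j\to f$ boundedly and pointwise, then $\Theta[f_j]\to\Theta[f]$ uniformly. Indeed, by elliptic estimates every subsequence has a further subsequence that converges uniformly to a non-negative steady state for $f$. If $\lambda(d,f)<0$, the limit is not $0$, because $\lambda(d,f_j-\Theta[f_j])=0$ for large $j$.

The next lemma is a two-sided version of the iteration in \cite[Theorem 2.2]{LS}. Let $\underline u$ and $\overline u$ be the pointwise lower and upper limits of $u$ as $t\to\infty$.

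\begin{lem}\label{squeeze}
There are non-negative solutions $\theta^\pm$ of \eqref{ss} with
\[
\Theta[q]\le\theta^-\le\underline u\le\overline u\le\theta^+ .
\]
\end{lem}

\begin{proof}
The map $\mathcal T\psi=\Theta[a-\one_S(a-\psi)_+]$ is non-decreasing, its fixed points solve \eqref{ss}, and $\mathcal T0=\Theta[q]$. For every $T>0$, scalar comparison gives
\[
\Theta\big[a-\sup_{t\ge T}v\big]\le\underline u\le\overline u\le\Theta\big[a-\inf_{t\ge T}v\big].
\]
Letting $T\to\infty$ and using Lemma \ref{ode}(iii), we get $\mathcal T\underline u\le\underline u$ and $\overline u\le\mathcal T\overline u$. So the bounded sequences $\mathcal T^l\underline u$ and $\mathcal T^l\overline u$ are non-increasing and non-decreasing, respectively. Their limits $\theta^-$ and $\theta^+$ are fixed points of $\mathcal T$, and $\theta^-=\mathcal T\theta^-\ge\mathcal T0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
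By Lemma \ref{ode}(iii), it suffices to prove the statements on $u$. Write \eqref{ss} as $d\Delta\theta+\theta F(x,\theta)=0$, where
\[
F(x,s)=a-s\ \text{ on }Z,\qquad F(x,s)=-(s-a)_+\ \text{ on }S .
\]
Then $F$ is non-increasing in $s$, and $F(\cdot,0)=q$.

(i) Here $\theta^\pm\ge\Theta[q]>0$, so we need only prove uniqueness. Note that $|Z|>0$, since otherwise $q\le0$ a.e. Two positive solutions $\theta_1,\theta_2$ satisfy the identity of Brezis and Oswald \cite{BO}, obtained by integration by parts:
\[
d\int_\Omega(\theta_1^2+\theta_2^2)\Big|\nabla\ln\frac{\theta_1}{\theta_2}\Big|^2=\int_\Omega\big(F(x,\theta_1)-F(x,\theta_2)\big)(\theta_1^2-\theta_2^2).
\]
The integrand on the right is non-positive, so both sides vanish. Hence $\theta_1/\theta_2$ is constant, and $\theta_1=\theta_2$ a.e.\ on $Z$. Thus $\theta_1=\theta_2$.

(ii) Suppose that $\lambda(d,q)\ge0$ and $\theta^+\not\equiv0$. Then $\theta^+>0$, $\lambda(d,F(\cdot,\theta^+))=0$ and $F(\cdot,\theta^+)\le q$. Strict monotonicity of $\lambda$ forces $F(\cdot,\theta^+)=q$ a.e. For $s>0$, the equality $F(x,s)=F(x,0)$ holds only if $x\in S$ and $s\le a(x)$, and then $F(x,s)=0$. So $\theta^+$ is harmonic, hence constant, and $0<\theta^+\le\am$. We have shown that
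\begin{equation}\label{upper}
\lambda(d,q)\ge0\quad\Longrightarrow\quad\overline u\le(\am)_+ .
\end{equation}
This proves (ii). In (i) and (ii) the convergence is uniform because the functions $u(t)$, $t\ge1$, are equicontinuous.

(iii) Here $q=a\one_Z$ and $0\le\lambda(d,q)\le-\av q$, so $|Z|=0$. If $\ln v_0\in L^1(\Omega)$, we apply Theorem \ref{T4}. Otherwise $\av{\ln v(1)}=-\infty$ by \eqref{y}. Let $(u^\ep,v^\ep)$ be the solution with initial data $(u(1),v(1)+\ep)$. The comparison principle for two competing species gives $u(t+1)\ge u^\ep(t)$, and Theorem \ref{T4} gives $u^\ep\to c_\ep\in(0,\am]$.

By \eqref{log}, $\av{\ln(v^\ep/u^\ep)}$ is non-increasing; this is \cite[Lemma 5.2]{LS}. If $c_\ep<\am$, then $v^\ep$ is bounded away from $0$ by Lemma \ref{ode}(ii), and $v^\ep\to a-c_\ep$. In that case
\[
\ln\frac{\am-c_\ep}{\am}\le\Big\langle\ln\frac{a-c_\ep}{c_\ep}\Big\rangle\le\Big\langle\ln\frac{v(1)+\ep}{u(1)}\Big\rangle .
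\]
The right side tends to $-\infty$ as $\ep\to0$. Hence $c_\ep\to\am$, and so $\underline u\ge\am$. With \eqref{upper} and equicontinuity, $u\to\am$ uniformly.
\end{proof}

We close with two comments. First, Theorem \ref{T3} turns the conclusion $\limsup\|u\|_\infty=\am$ of \cite[Theorem 5.3]{LS} into convergence to $(\am,a-\am)$. Second, we do not claim a full analogue of Theorem \ref{T3} for $n\ge2$. If $v_0$ vanishes on a subset of $\{a>0\}$ of positive measure, we have only the sufficient condition for extinction in Proposition \ref{strict}. A complete answer would include the case $v_0\equiv0$, which is the conjecture of \cite{DHMP} for positive diffusion rates.

\begin{thebibliography}{99}
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.
\bibitem{CC} R. S. Cantrell and C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.
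\bibitem{CCL} R. S. Cantrell, C. Cosner and Y. Lou, Evolution of dispersal and the ideal free distribution, Math. Biosci. Eng. 7 (2010), 17--36.
\bibitem{CL} R. S. Cantrell and K.-Y. Lam, On the evolution of slow dispersal in multispecies communities, SIAM J. Math. Anal. 53 (2021); arXiv:2008.08498.
\bibitem{DHMP} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski, The evolution of slow dispersal rates: a reaction diffusion model, J. Math. Biol. 37 (1998), 61--83.
\bibitem{Goh} B. S. Goh, Global stability in many-species systems, Amer. Naturalist 111 (1977), 135--143.
\bibitem{LS} Y. Lou and R. B. Salako, Dynamics of a parabolic-ODE competition system in heterogeneous environments, Proc. Amer. Math. Soc. 148 (2020), 3025--3038. Numbering refers to arXiv:1909.13167.
\bibitem{NSW} W. Ni, J. Shi and M. Wang, Global stability of nonhomogeneous equilibrium solution for the diffusive Lotka-Volterra competition model, arXiv:1909.00537.
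\bibitem{SX} H. Shu and D. Xiao, Fastest-species selection in critical multispecies competition-diffusion systems via an entropy approach, arXiv:2608.24253.
\bibitem{WL} M. Winkler and Y. Lou, Advantage and disadvantage of dispersal in two-species competition models, CSIAM Trans. Appl. Math. 1 (2020), 86--103.
\end{thebibliography}

\end{document}
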